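\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Positive Ricci curvature on fake lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

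\begin{abstract}
We show that for $n \geq 4$ every smooth free action on $S^{2n-1}$ of a cyclic group of sufficiently large prime order preserves a metric of positive Ricci curvature.
\end{abstract}
\maketitle

\section{Statement}

A free linear action of the cyclic group $C_m$ on $S^{2n-1}$ preserves the round metric, so its quotient, a lens space, has constant positive curvature. For $2n-1 \geq 5$ there are many other smooth free actions of $C_m$ on homotopy spheres. Their quotients are the \emph{fake lens spaces}. For each $m \geq 3$ these fall into infinitely many homeomorphism types, which are told apart by Reidemeister torsion and the $\rho$-invariant \cite[\S 12]{Milnor}, \cite[Chapter 14E]{Wall}.

One may ask how much of the positivity of the round metric is available on these manifolds. For scalar curvature the answer is known \cite{Rosenberg, KS, BGS}: when $m$ is odd, a fake lens space admits positive scalar curvature precisely when its universal cover does. The proof rests on the Gromov--Lawson surgery theorem, which is not available for Ricci curvature, and the following question has remained open:
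\begin{equation}\tag{$\ast$}\label{question}
\parbox{0.8\textwidth}{Does every smooth free action of $C_m$ on $S^{2n-1}$ preserve a metric of positive Ricci curvature?}
\end{equation}
We answer it in all dimensions $2n-1 \geq 7$, provided $m$ has no small prime factors.

\begin{theorem}\label{thm:main}
For each $n \geq 4$ there is a number $p_0(n)$ with the following property. If all prime factors of $m$ exceed $p_0(n)$, then every smooth free action of $C_m$ on $S^{2n-1}$, or on any homotopy $(2n-1)$-sphere bounding a parallelisable manifold, preserves a metric of positive Ricci curvature.
\end{theorem}

Some condition on the homotopy sphere is needed, as it may not even admit positive scalar curvature \cite{Hitchin}. Up to homeomorphism no condition is needed.

\begin{corollary}\label{cor:homeo}
For $n$ and $m$ as in Theorem~\ref{thm:main}, every smooth fake lens space of dimension $2n-1$ with fundamental group $C_m$ is homeomorphic to a manifold of positive Ricci curvature.
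\end{corollary}

\begin{remark}
The case $m=1$ of Theorem~\ref{thm:main} is a theorem of Wraith \cite{Wraith}. For $m > 1$, positive Ricci curvature was known on particular families, such as quotients of Brieskorn spheres by explicit isometries: see Cheeger \cite{Cheeger}, Boyer--Galicki--Nakamaye \cite{BGN} and Schwachh\"ofer--Tuschmann \cite[Section 7]{ST}, and also Dur\'an--P\"uttmann \cite{DP} for quotients of the Gromoll--Meyer sphere. We are not aware of any $m \geq 2$ and $n \geq 4$ for which \eqref{question} had been answered.
\end{remark}

The primes enter only through the normal invariant of surgery theory. When that vanishes, $m$ can be arbitrary.

\begin{theorem}\label{thm:normal}
Let $L$ be a linear lens space of dimension $2n-1 \geq 7$, and $N$ a closed smooth manifold. If there is a homotopy equivalence $N \to L$ with trivial normal invariant in $[L, G/O]$, then $N$ admits a metric of positive Ricci curvature.
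\end{theorem}

The homotopy equivalence need not be simple. So the theorem applies to every manifold $h$-cobordant to a lens space of such a dimension, as well as to the whole orbit of $L$ under the action of the Wall group.

\subsection{Strategy}

Say that a smooth circle action is of \emph{Hopf type} if it is free away from its fixed set, and the fixed set is non-empty and has codimension four. The orbit space of such an action is a smooth manifold, in which the fixed set has codimension three. A linear sphere has an action of Hopf type commuting with $C_m$, and the orbit space is again a linear sphere. We will show that
\begin{enumerate}[(i)]
\item the manifold $N$ of Theorem~\ref{thm:normal} is obtained from $L$ by surgeries which respect this circle action, and
\item these surgeries change the fixed set, but not the orbit space.
\end{enumerate}
The universal cover of $N$ is then a circle bundle over a round sphere, with fibres collapsed along a submanifold over which we have no geometric control. The following theorem shows that no such control is required.

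\begin{theorem}\label{thm:lift}
Let $\Gamma$ be a finite group and $M$ a closed connected $\Gamma \times S^1$-manifold whose circle action is of Hopf type. If the smooth manifold $M/S^1$ admits a $\Gamma$-invariant metric of positive Ricci curvature, then $M$ admits a $\Gamma \times S^1$-invariant metric of positive Ricci curvature.
\end{theorem}

\begin{remark}
For free circle actions on manifolds with finite fundamental group, positive Ricci curvature was lifted from the orbit space by B\'erard-Bergery \cite{BB} and Gilkey--Park--Tuschmann \cite{GPT}. The lifting theorem of Searle--Wilhelm \cite{SW} allows singular orbits, but requires the principal orbit to have finite fundamental group, which excludes the circle.

Transversally to the fixed set our metric is a deformation of the Taub--NUT metric, in the form given by Gibbons and Hawking \cite{GH}. The use of gravitational instantons to build four-manifolds of positive Ricci curvature goes back to Anderson \cite{Anderson}. To our knowledge conformally modified Gibbons--Hawking metrics over $S^3$ have also been used by Reiser and Semola, and we claim no novelty when the fixed points are isolated. The point of Theorem~\ref{thm:lift} is that the fixed set is arbitrary.

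On the topological side, circle actions of Hopf type on spheres were studied by Levine \cite{Levine}. The idea of using them to transport surgery problems up by four dimensions is due to Cappell and Weinberger \cite{CW}.
\end{remark}

\subsection{Small primes and dimension five}

To pass from Theorem~\ref{thm:normal} to Theorem~\ref{thm:main} we find a linear lens space with the same homotopy type and Pontryagin classes as a given fake one. This amounts to solving polynomial equations in $\bZ/m$, and for small primes they need not have a solution. The hypothesis $n \geq 4$ is used there, and also to have room for general position arguments inside the fixed set. We therefore do not settle \eqref{question} in dimension five, nor, beyond Theorem~\ref{thm:normal}, when $m$ has small prime factors.

\section{Linear and fake lens spaces}

All manifolds and actions are smooth, and $\Gamma$ always denotes a finite group.

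\subsection{Recollections on orbit spaces}\label{sec:orbit}

Let $M$ be a compact $\Gamma \times S^1$-manifold whose circle action is of Hopf type, with fixed set $F$. The normal bundle $W \to F$ is a complex vector bundle of rank two, on which the circle acts by scalars. Choose a $\Gamma$-invariant hermitian metric on $W$ and an invariant tubular neighbourhood $W \subset M$. The Hopf map
\[
\eta : \bC^2 \longrightarrow \bR \oplus \bC = \bR^3, \qquad \eta(u,v) = (|u|^2 - |v|^2,\ 2u\bar v),
\]
is equivariant for a homomorphism $\mathrm{U}(2) \to \mathrm{SO}(3)$. It therefore defines a map $\eta : W \to E$ to a euclidean vector bundle of rank three over $F$, with $|\eta(w)| = |w|^2$. This induces a homeomorphism $W/S^1 \to E$ which is a diffeomorphism away from the zero section. Using it as a chart makes $M/S^1$ a smooth $\Gamma$-manifold, in which $E$ is a tubular neighbourhood of $F$.

By uniqueness of invariant tubular neighbourhoods \cite[VI.2]{Bredon}, any two sets of choices differ near $F$ by a unitary bundle isomorphism and an equivariant diffeomorphism of $M$. Hence $M/S^1$ is well defined up to $\Gamma$-diffeomorphism.

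\subsection{Circle actions on linear and fake lens spaces}

For units $a_1, \ldots, a_n \in \bZ/m$, let a generator of $C_m$ act on the $j$th coordinate of $\bC^n$ by $e^{2\pi i a_j/m}$, and write $L(a) = S(\bC^n)/C_m$. Split this representation as $U \oplus \bC^2$, and let the circle act trivially on $U$ and by scalars on $\bC^2$.

\begin{lemma}\label{lem:linear}
For $n \geq 4$ this circle action on $S(U \oplus \bC^2)$ is of Hopf type and has connected fixed set. Its orbit space is $C_m$-diffeomorphic to the unit sphere of the orthogonal representation $U \oplus \bR^3$.
\end{lemma}

\begin{proof}
The fixed set is $S(U) = S^{2n-5}$, and the action is free elsewhere. Choose a positive non-decreasing smooth function $\varphi$ on $[0,1]$ which is constant near $0$ and equal to the identity near $1$. Send $(x,w) \in S(U \oplus \bC^2)$ to the unit vector in the direction of $(\varphi(|x|)x, \eta(w))$. On orbit spaces this is a diffeomorphism away from $S(U)$. In the tubular coordinates $(x/|x|, w/|x|)$, and their analogues on the target, it is $\mathrm{id} \times \eta$ near $S(U)$.
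\end{proof}

We will show that such circle actions persist throughout a normal cobordism class.

\begin{proposition}\label{prop:actions}
Let $M$ be a closed simply connected $\Gamma \times S^1$-manifold of dimension $2n-1 \geq 7$. Suppose that $\Gamma$ acts freely and preserves orientation, and that the circle action is of Hopf type with connected fixed set. Let $N \to M/\Gamma$ be a homotopy equivalence of closed manifolds with trivial normal invariant.

Then the universal cover $\widetilde N$ has a circle action of Hopf type which commutes with $\Gamma$, and $\widetilde N/S^1$ is $\Gamma$-diffeomorphic to $M/S^1$.
\end{proposition}

For large primes there are enough linear lens spaces to meet every relevant normal cobordism class.

\begin{proposition}\label{prop:linear-model}
For each $n \geq 4$ there is a number $p_0(n)$ such that the following holds. Suppose that all prime factors of $m$ exceed $p_0(n)$, and that $C_m$ acts freely on a homotopy sphere $\Sigma^{2n-1}$ bounding a parallelisable manifold. Then for some units $a_1, \ldots, a_n \in \bZ/m$ there is a homotopy equivalence $\Sigma/C_m \to L(a)$ with trivial normal invariant.
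\end{proposition}

These two propositions are proved in Sections~\ref{sec:actions} and~\ref{sec:primes} respectively, and Theorem~\ref{thm:lift} in Section~\ref{sec:metrics}. The three proofs are independent of each other.

\subsection{Proof of the main results, assuming Theorem~\ref{thm:lift} and Propositions~\ref{prop:actions} and~\ref{prop:linear-model}}

Let $N$ be as in Theorem~\ref{thm:normal}. By Lemma~\ref{lem:linear} and Proposition~\ref{prop:actions}, $\widetilde N$ has a circle action of Hopf type commuting with $C_m$, with orbit space $S(U \oplus \bR^3)$. The round metric on this sphere is $C_m$-invariant. Theorem~\ref{thm:lift} gives a $C_m$-invariant metric of positive Ricci curvature on $\widetilde N$, which descends to $N$. This proves Theorem~\ref{thm:normal}, and together with Proposition~\ref{prop:linear-model} it proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:homeo}, we take $p_0(n)$ to be at least the order of the finite group $\Theta_{2n-1}$ of homotopy spheres \cite{KM}. Given $N = \Sigma/C_m$ there is then a $\Sigma' \in \Theta_{2n-1}$ with $m\Sigma' = -\Sigma$. The manifold $N \# \Sigma'$ is homeomorphic to $N$ and has universal cover $S^{2n-1}$, so Theorem~\ref{thm:main} applies to it. \qed

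\begin{remark}
The argument is not confined to cyclic groups. Let $Y$ be a closed connected oriented manifold of positive Ricci curvature, and let $k \geq 5$ be such that $\dim Y + k$ is odd and at least $7$. Then $\widetilde Y \times S^k$ has a circle action of Hopf type with fixed set $\widetilde Y \times S^{k-4}$ and orbit space $\widetilde Y \times S^{k-1}$. So Theorem~\ref{thm:normal} also holds with $Y \times S^k$ in place of $L$.
\end{remark}

\section{Normal invariants at large primes}\label{sec:primes}

Write $e_i$ for the $i$th elementary symmetric polynomial. We need the following arithmetic fact.

\begin{lemma}\label{lem:arithmetic}
For each $n \geq 4$ there is a number $p_0(n) \geq 2n$ such that, if all prime factors of $m$ exceed $p_0(n)$, then for any unit $d \in \bZ/m$ and any $t_1, \ldots, t_{n-3} \in \bZ/m$ the equations
\begin{equation}\label{eq:system}
a_1 \cdots a_n = d, \qquad e_i(a_1^2, \ldots, a_n^2) = t_i \quad \text{for } 1 \leq i \leq n-3
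\end{equation}
have a solution in $\bZ/m$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:linear-model}, assuming Lemma~\ref{lem:arithmetic}}

Let $N = \Sigma/C_m$, and write $H^*(BC_m;\bZ) = \bZ[c]/(mc)$ with $c$ the first Chern class of the standard character. The classifying map $N \to BC_m$ is an oriented spherical fibration with fibre $\Sigma$. It is an isomorphism on integral cohomology in degrees at most $2n-2$, and its Euler class is $dc^n$ for a unit $d$. The Pontryagin classes of $N$ are thus $p_i(N) = t_i c^{2i}$ for some $t_i \in \bZ/m$, where $1 \leq i \leq \lfloor (n-1)/2 \rfloor$. For $L(a)$ the corresponding numbers are $a_1 \cdots a_n$ and $e_i(a_1^2, \ldots, a_n^2)$.

As $n \geq 4$ we have $\lfloor (n-1)/2 \rfloor \leq n-3$. So Lemma~\ref{lem:arithmetic} provides a lens space $L = L(a)$ with the same Euler and Pontryagin classes as $N$. The Euler class determines the homotopy type over $BC_m$ (see \cite[Chapter 14E]{Wall}), so there is a homotopy equivalence $f : N \to L$ with $f^*p_i(L) = p_i(N)$ for all $i$.

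Let $\nu$ be the normal invariant of $f$. It lies in $[L, G/O]$, which is a finitely generated abelian group under Whitney sum, so it is enough to show that $\nu$ vanishes after localising at each prime $p$.

If $p \nmid m$ then the covering map $S^{2n-1} \to L$ is a $\bZ_{(p)}$-homology equivalence, and so induces an isomorphism on $[-, G/O]_{(p)}$. It pulls $\nu$ back to the normal invariant of $\Sigma$, which vanishes because $\Sigma$ bounds a parallelisable manifold.

If $p \mid m$ then $p > 2n$, and we use the exact sequence
\[
[L, SG] \longrightarrow [L, G/O] \longrightarrow [L, B\mathrm{SO}].
\]
The stable stems have no $p$-torsion in positive degrees below $2p-3$, so the first group vanishes $p$-locally. Up to sign the image of $\nu$ in the third group is the stable bundle $(f^{-1})^*TN - TL$, whose Pontryagin classes vanish. The class $p_i$ takes the value $\pm(2i-1)!$ or $\pm 2(2i-1)!$ on a generator of $\pi_{4i}(B\mathrm{SO})$. Hence the map $B\mathrm{SO} \to \prod_i K(\bZ,4i)$ given by the Pontryagin classes is a $p$-local isomorphism on homotopy groups in degrees at most $2n$. The bundle is therefore $p$-locally trivial, and so is $\nu$. \qed

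\subsection{Proof of Lemma~\ref{lem:arithmetic}}

Let $D_n$ be the group generated by permutations and even numbers of sign changes of $a_1, \ldots, a_n$. Away from the prime $2$, the map
\[
a \longmapsto \big(e_1(a^2), \ldots, e_{n-1}(a^2),\ a_1 \cdots a_n\big)
\]
is the quotient of affine space by $D_n$, and its Jacobian is $\pm 2^{n-1}\prod_{i<j}(a_i^2 - a_j^2)$. By Hensel's lemma and the Chinese remainder theorem, it suffices to solve \eqref{eq:system} in $\bF_p$ with the $a_j^2$ distinct, for all large primes $p$. We assume $p > 2n$.

Let $\mathcal X$ be the variety of such solutions. It is an \'etale $D_n$-torsor over an open subset of the plane with coordinates $v = (-1)^n e_{n-2}(a^2)$ and $z = (-1)^n e_{n-1}(a^2)$. We will show that it is a geometrically irreducible surface. The degrees of its closure and of its boundary are bounded in terms of $n$, so the Lang--Weil estimate \cite{LW} then gives $|\mathcal X(\bF_p)| = p^2 + O(p^{3/2})$, with a constant depending only on $n$. This proves the lemma.

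We have
\[
\prod_{j=1}^n (x - a_j^2) = x\,\big(\phi(x) + vx - z\big),
\]
where $\phi(x) = x^{n-1} - t_1 x^{n-2} + \cdots \pm t_{n-3}x^2 + (-1)^n d^2 x^{-1}$ is a fixed Laurent polynomial. Let $K$ be an algebraic closure of $\bF_p(v)$ and put $\phi_v(x) = \phi(x) + vx$. The roots of the equation $\phi_v(y^2) = z$ are the $\pm a_j$. Its Galois group $\mathcal G$ over $K(z)$ is a subgroup of $D_n$, and it suffices to show that $\mathcal G = D_n$.

A critical point $x \in K$ of $\phi_v$ satisfies $\phi'(x) = -v$, so it is transcendental over $\bF_p$. As $\phi''$ is a non-zero Laurent polynomial, $\phi''(x) \neq 0$. Thus $x$ is a non-degenerate critical point, and is separable over $\bF_p(v)$. Differentiating the critical value with respect to $v$ gives $\frac{d}{dv}(\phi(x) + vx) = x$, so distinct critical points have distinct critical values. Also, no root $y$ is $0$ or $\infty$ when $z$ is finite. It follows that over each finite branch point exactly two of the $a_j^2$ come together, and the inertia group is generated by a reflection $a_i \leftrightarrow \pm a_j$.

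The order of $\mathcal G$ is prime to $p$, and the affine line over $K$ has no non-trivial \'etale Galois cover of such degree. So $\mathcal G$ is generated by these reflections. It is transitive on the $2n$ roots, because $[K(y):K(z)] = 2n$. The graph on $\{1, \ldots, n\}$ with an edge for each of the generating reflections is therefore connected. After changing the signs of some $a_j$, the reflections along a spanning tree become transpositions, which generate the symmetric group. That group is not transitive on the roots, so $\mathcal G$ also contains a reflection $a_i \leftrightarrow -a_j$. Together these generate $D_n$. \qed

\section{Construction of circle actions}\label{sec:actions}

We now prove Proposition~\ref{prop:actions}. Write $X = M/\Gamma$, and $\bar F \subset X$ for the image of the fixed set $F \subset M$. The circle acts on $X$, and near each point of $\bar F$ it acts as on $\bR^{2n-5} \oplus \bC^2$. We first recall how $N$ is determined by a matrix over $\bZ[\Gamma]$, and then realise that matrix by equivariant handles.

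\subsection{Forms and normal cobordisms}

Consider normal cobordisms $Z \to X \times [0,1]$ from the identity of $X$ to a homotopy equivalence. Call such a cobordism \emph{elementary} if $Z$ is obtained from a collar on $X$ by attaching $n$-handles. The surgery kernel $K_n(Z) \cong H_n(Z,X;\bZ[\Gamma])$ then has a basis $\alpha_1, \ldots, \alpha_\ell$ given by the handles. It carries a non-singular intersection form $\lambda$ and a self-intersection form $\mu$ \cite[Theorem 5.2]{Wall}. The next two lemmas are standard. We include proofs because our homotopy equivalences need not be simple.

\begin{lemma}\label{lem:elementary}
There is an elementary normal cobordism ending in $N \to X$.
\end{lemma}

\begin{proof}
As the normal invariant is trivial there is a normal cobordism $Z$, and by surgery in the interior we may suppose $Z \to X \times [0,1]$ is $n$-connected \cite[Theorem 1.2]{Wall}. Then $(Z,X)$ and $(Z,N)$ are $(n-1)$-connected. Trading handles, as in the proof of the $s$-cobordism theorem, leaves only handles of index $n$ and $n+1$ relative to $X$. Let $D$ be the matrix of the boundary map, with one row for each $(n+1)$-handle. By duality $H^{n+1}(Z,X)$ vanishes with all local coefficients, so $D$ has a right inverse.

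Taking connected sums with copies of $S^n \times S^n$ appends zero columns to $D$. Handle slides then transform $(D\ \ 0)$ into $(D\ \ I)$, and this into $(0\ \ I)$. Now all the $(n+1)$-handles can be cancelled.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $Z$ and $Z'$ be elementary normal cobordisms ending in $N$ and $N'$. If their forms $(\lambda,\mu)$ agree in the bases given by the handles, then $N$ and $N'$ are diffeomorphic, compatibly with the identifications of their fundamental groups with $\Gamma$.
\end{lemma}

\begin{proof}
Let $Y = (-Z) \cup_X Z'$. A homotopy inverse to $N \to X$ gives an $n$-connected normal map $Y \to N \times [0,1]$ which is the identity on $N$. Its kernel is the orthogonal sum $K_n(Z) \oplus K_n(Z')$, with the forms on the first summand negated.

Relative to $N$, the handles of $Y$ are the dual handles of $Z$ and the handles of $Z'$. So the preferred class of bases of the kernel contains the basis $\{\alpha_i^*, \alpha_i'\}$, where $\{\alpha_i^*\}$ is dual to $\{\alpha_i\}$ under $\lambda$. An elementary change of basis replaces $\alpha_i'$ by $\alpha_i + \alpha_i'$. Both forms vanish on the span of the $\alpha_i + \alpha_i'$, and these pair with the $\alpha_j^*$ by $\pm\delta_{ij}$.

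Hence the intersection form of $Y$ has trivial torsion, so that $N' \to N$ is a simple homotopy equivalence, and it has a based Lagrangian, so that the simple surgery obstruction of $Y$ vanishes. By \cite[Lemma 5.3 and Theorem 5.6]{Wall}, surgery in the interior turns $Y$ into an $s$-cobordism.
\end{proof}

\subsection{Equivariant Wall realisation}

Let $(\lambda,\mu)$ be the forms of the cobordism in Lemma~\ref{lem:elementary}. The proof of \cite[Theorem 5.8]{Wall} builds an elementary normal cobordism $Z'$ with these forms as follows. Start with $\ell$ standard embeddings of $S^{n-1} \times D^n$ into disjoint discs in $X$. Move them by regular homotopies to new disjoint embeddings, so that the tracks of the core spheres in $X \times [0,1]$ have intersection numbers $\lambda(\alpha_i,\alpha_j)$ for $i<j$ and self-intersection numbers $\mu(\alpha_i)$. Then attach handles along the new embeddings. Any regular homotopies with these numbers will do. (Wall assumes that $\lambda$ is simple, but uses this only to conclude that the resulting homotopy equivalence is simple.)

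We claim that this can be done $S^1$-equivariantly. Consider the representations
\[
P' = Q' = \bR^{n-3} \oplus \bC, \qquad P = \bR \oplus P', \qquad Q = \bR \oplus Q',
\]
where the circle acts by scalars on $\bC$. Each point of $\bar F$ has a neighbourhood isomorphic to $P \oplus Q'$, and the standard embedding
\[
S(P) \times D(Q) \longrightarrow P \oplus Q', \qquad (x; t, y) \longmapsto ((2+t)x, y)
\]
is equivariant. This gives the starting position.

Suppose now that we have reached disjoint equivariant embeddings of $S(P) \times D(Q)$, with core spheres $S_1, \ldots, S_\ell$ whose fixed points lie in $\bar F$. Let $i$ and $j$ be indices, possibly equal, and let $\gamma \in \Gamma$. It suffices to find an equivariant regular homotopy to another such collection whose track has a single double point, between $S_i$ and $S_j$, with group element $\gamma$ and prescribed sign.

The manifold $\bar F$ has dimension $2n-5 \geq 3$, and the core spheres meet it in spheres of dimension $n-3 \geq 1$ and codimension $n-2 \geq 2$. As $F$ is connected, $\pi_1(\bar F) \to \Gamma$ is onto. So there is an embedded arc in $\bar F$ from $S_i$ to $S_j$ which represents $\gamma$, is not tangent to these spheres at its ends, and otherwise misses all the core spheres.

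The normal bundle of the arc in $X$ has fibre $P' \oplus Q' = \bR^{2n-6} \oplus \bC^2$. Choose an equivariant identification at the initial point taking $TS_i$ to $P'$. The group $\mathrm{GL}^+_{2n-6}(\bR) \times \mathrm{GL}_2(\bC)$ is connected, and because $0 < n-3 < 2n-6$ it acts transitively on the \emph{oriented} subrepresentations isomorphic to $Q'$. So we can extend the identification along the arc in such a way that at the final point $TS_j$ is taken to $Q'$, with whichever orientation we wish. Choose an invariant metric for which, near the ends of the arc, the two spheres are totally geodesic and orthogonal to the arc. The exponential map then gives equivariant coordinates on a neighbourhood of the arc, with values in $\bR \times P' \times Q'$, in which the two sheets are
\[
\{0\} \times P' \times \{0\} \qquad\text{and}\qquad \{1\} \times \{0\} \times Q'.
\]

Move the first sheet by $(0,x,0) \mapsto (t\beta(|x|), x, 0)$ for $0 \leq t \leq 1$, where $\beta$ is a bump function of small support whose maximum $\beta(0)$ is slightly greater than $1$. This regular homotopy is equivariant and ends in disjoint embeddings. Its track has exactly one double point, at $x=0$ and $t = 1/\beta(0)$. This is transverse, its group element is $\gamma$, and its sign is determined by the orientation chosen above. The normal bundles of the moving sphere form an $S^1$-vector bundle over $S(P) \times [0,1]$, so the equivariant framing is carried along. This proves the claim.

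By Lemma~\ref{lem:unique}, the cobordism $Z'$ obtained in this way ends in a manifold diffeomorphic to $N$. Its universal cover $T$ is obtained from $M \times [0,1]$ by attaching copies of $\Gamma \times D(P) \times D(Q)$ along $\Gamma \times S^1$-equivariant embeddings. So $T$ is a $\Gamma \times S^1$-cobordism from $M$ to $\widetilde N$, and the circle actions on $T$ and on $\widetilde N$ are of Hopf type.

\subsection{The orbit space}

It remains to identify $\widetilde N/S^1$. We show that $T/S^1$ is a product, by finding a $\Gamma$-invariant function on it with no critical points.

The handle decomposition gives an invariant Morse function $f : T \to [0,1]$, equal to $0$ on $M$ and $1$ on $\widetilde N$, whose critical points are the centres of the handles. Near each of them
\[
f = \tfrac12 - |x|^2 - |u|^2 + |y|^2 + |v|^2, \qquad (x,u) \in P, \quad (y,v) \in Q,
\]
with $u, v \in \bC$. As in Section~\ref{sec:orbit}, choose a hermitian metric and a tubular neighbourhood for the fixed set $F_T$ of $T$. We take them to be given by the coordinates $w = (u,v)$ near the critical points, and to be compatible with $\partial T$. On the tubular neighbourhood set
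\[
f_0(z,w) = f(z) + \beta(z)\,(|v|^2 - |u|^2), \qquad z \in F_T,
\]
where now $\beta$ is a $\Gamma$-invariant function on $F_T$ which is $1$ near the critical points and is supported in these coordinate charts.

The difference $f_0 - f$ vanishes near the critical points and on $\partial T$. It also vanishes on $F_T$ and is even in $w$, so it is $O(|w|^2)$ and its differential is $O(|w|)$. Let $\chi$ be a compactly supported function equal to $1$ near $0$. Then
\[
f_\delta = f + \chi(|w|/\delta)\,(f_0 - f)
\]
converges to $f$ in the $C^1$-topology as $\delta \to 0$, and agrees with $f$ on a fixed neighbourhood of the critical points. For small $\delta$ it therefore has the same critical points as $f$.

Near $F_T$ we have $f_\delta = f_0$, and $|v|^2 - |u|^2$ is a linear function of $\eta(u,v)$. So $f_\delta$ descends to a smooth function on $T/S^1$. This has no critical points away from $F_T$, where the quotient map is a submersion. On $F_T$ it restricts to $f|_{F_T}$, which is regular except at the centres of the handles. At those points it has non-zero derivative in the direction of the coordinate $|v|^2 - |u|^2$. Thus it has no critical points at all, and its gradient flow for an invariant metric gives a $\Gamma$-diffeomorphism $M/S^1 \to \widetilde N/S^1$. This finishes the proof of Proposition~\ref{prop:actions}. \qed

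\section{Construction of metrics}\label{sec:metrics}

It remains to prove Theorem~\ref{thm:lift}. We use the notation of Section~\ref{sec:orbit}, and write $B = M/S^1$ and $k = \dim F$, so that $\dim B = k+3$. Our Laplacian is $\Delta = \tr \Hess$, and $C$ denotes a positive constant which may change from line to line.

Let $g$ be a $\Gamma$-invariant metric of positive Ricci curvature on $B$, and $g_F$ its restriction to $F$. Choose a $\Gamma$-invariant unitary connection on $W$. It induces a connection on $E$, and hence a smooth metric
\[
g_0 = g_F + dr^2 + r^2 g_S
\]
on the total space of $E$. Here $r$ is the norm on $E$, and $g_S$ is the unit round metric on the fibres of the sphere bundle $S(E)$, extended by zero on horizontal vectors. By uniqueness of tubular neighbourhoods, after pulling $g$ back by a $\Gamma$-diffeomorphism fixing $F$ we may assume that $g$ and $g_0$ agree on $TB|_F$.

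\subsection{Deforming the base}

We first make the metric standard near $F$. Doing so costs Ricci curvature of order $1/r$, but with an arbitrarily small coefficient, and a conformal factor with a corner along $F$ makes up for the loss.

\begin{lemma}\label{lem:base}
There are a number $\kappa > 0$ and a $\Gamma$-invariant metric $\bar g$ of positive Ricci curvature on $B \setminus F$ such that $\bar g = e^{-2\kappa r} g_0$ near $F$.
\end{lemma}

\begin{proof}
Fix $r_0 > 0$ such that $\frac12 g_0 \leq g \leq 2g_0$ for $r \leq 2r_0$. Given $0 < \delta \leq 1$ and $0 < r_1 \leq r_0$, choose a function $\chi(r)$ with values in $[0,1]$ which is $1$ near $r=0$, vanishes for $r \geq r_1$, and satisfies $|r\chi'| + |r^2\chi''| \leq \delta$. A slowly varying function of $\log r$ has these properties. Put
\[
\hat g = g + \chi \cdot (g_0 - g).
\]
In this proof all constants are independent of $\delta$, $r_1$ and $\chi$.

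Work in finitely many bundle charts of $E$, with orthonormal fibre coordinates $y$. As $g - g_0 = O(r)$, we have
\[
\hat g - g_0 = O(r), \qquad \partial \hat g = O(1), \qquad \partial^2 \hat g = O(1 + \delta/r).
\]
So $\Ric(\hat g) \geq -C(1 + \delta/r)\hat g$. Moreover, computed with respect to $\hat g$,
\[
\Hess r = \frac{|dy|^2 - dr^2}{r} + O(1) \geq -C\hat g, \qquad \Delta r = \frac2r + O(1).
\]
Fix a function $\rho$ on $B$ which is a smooth function of $r$, equals $r$ for $r \leq r_0$, and is constant outside $\{r < 2r_0\}$. Then $\Hess \rho \geq -C\hat g$ and $|d\rho| \leq C$ on all of $B \setminus F$. For $0 < \kappa \leq 1$ let $\bar g = e^{-2\kappa\rho}\hat g$. By \cite[1.159]{Besse},
\[
\Ric(\bar g) = \Ric(\hat g) + (k+1)\big(\kappa \Hess \rho + \kappa^2 d\rho^2\big) + \big(\kappa \Delta \rho - (k+1)\kappa^2 |d\rho|^2\big)\hat g.
\]
Outside $\{r < r_1\}$ this is at least $\Ric(g) - C\kappa g$, and we fix $\kappa$ small enough for that to be positive. For $r \leq r_1$ it is at least
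\[
\Big(\frac{2\kappa - C\delta}{r} - C\Big)\hat g,
\]
which is positive once we choose $\delta$ and $r_1$ smaller than $\kappa/C$.
\end{proof}

\subsection{The metric near the fixed set}

Pull back $r$, $g_F$ and $g_S$ along $\eta : W \to E$, so that $r = |w|^2$. Let $\theta$ be twice the connection form of the circle bundle $S(W) \to S(E)$ which vanishes on horizontal vectors and is the standard one on each fibre $S^3 \to S^2$. The unit round metric on $S^3$ is then $\frac14(g_S + \theta^2)$. For $\epsilon > 0$ put $h = e^{-\kappa r}$ and $\sigma = r + \epsilon$, and define a metric on $W \setminus F$ by
\begin{equation}\label{eq:model}
g_\epsilon = h^2\Big(g_F + \frac{\sigma}{r}\,(dr^2 + r^2 g_S)\Big) + \frac{\epsilon^2 r}{\sigma}\,\theta^2.
\end{equation}
If $h$ were $1$, each fibre would carry the Taub--NUT metric. Note that $h$ does not multiply the last term, so the length of the orbits increases with $r$.

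\begin{lemma}\label{lem:core}
The metric $g_\epsilon$ extends smoothly over $F$. There is an $r_2 > 0$ such that for all $\epsilon \leq r_2$ it has positive Ricci curvature on $\{r \leq r_2\}$.
\end{lemma}

\begin{proof}
The tensor $g_W = r^{-1}dr^2 + r g_S + r\theta^2$ is four times the euclidean metric of the fibres of $W$, so it is smooth. The 1-form $r\theta$ is also smooth, and vanishes along $F$. We have
\[
g_\epsilon = h^2 g_F + h^2\sigma\, g_W + \frac{\epsilon^2/\sigma - h^2\sigma}{r}\,(r\theta)^2.
\]
The last numerator vanishes at $r=0$, so $g_\epsilon$ is a smooth metric on $W$.

To compute its curvature, write
\[
g_\epsilon = ds^2 + g_s, \qquad g_s = h^2 g_F + a^2 g_S + b^2\theta^2,
\]
where
\[
ds = h\sqrt{\sigma/r}\,dr, \qquad a = h\sqrt{r\sigma}, \qquad b = \epsilon\sqrt{r/\sigma}.
\]
We assume throughout that $\sigma \leq 1$ and $(k+1)\kappa r \leq \frac1{10}$. In particular $a \leq 1$, $b \leq \epsilon$ and $\frac12 \leq h \leq 1$. Constants are now independent of $r$ and $\epsilon$. Decompose $TS(W) = \cH \oplus \cS \oplus \cV$ according to the three summands of $g_s$.

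\smallskip
\emph{The slices.} The map $(S(W), g_s) \to (F, h^2 g_F)$ is a Riemannian submersion with totally geodesic fibres \cite[9.59]{Besse}. The fibres are Berger spheres, whose Ricci curvature has eigenvalues $a^{-2} - b^2/2a^4$ on $\cS$ and $b^2/2a^4$ on $\cV$. Let $\Omega$ be the curvature of the connection on $W$. At $w \in S(W)$, O'Neill's tensor is $A_XY = \pm\frac12\Omega(X,Y)w$. For horizontal $X$ and vertical $U$, \cite[9.36]{Besse} gives
\begin{align*}
\Ric_{g_s}(X,X) &= \Ric_F(X,X) - 2|A_X|^2,\\
\Ric_{g_s}(U,U) &\geq \Ric_{\mathrm{fibre}}(U,U),\\
\Ric_{g_s}(X,U) &= \pm\tfrac12 h^{-2}\, g_s\big((\dv \Omega)(X)w,\, U\big).
\end{align*}
If $\omega \in \mathfrak{u}(2)$ is bounded, then the $\cS$-component of $\omega w$ has length $O(a)$ and its $\cV$-component has length $O(b)$. So on unit vectors, $\Ric_{g_s}$ is $O(1)$ on $\cH \times \cH$ and on $\cH \times \cS$, and is $O(\epsilon)$ on $\cH \times \cV$.

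\smallskip
\emph{The normal direction.} The shape operator $\mathrm{S}$ of a slice has eigenvalues $h'/h$, $a'/a$ and $b'/b$ on $\cH$, $\cS$ and $\cV$, where a prime denotes $d/ds$. For $\xi$ tangent to the slice,
\begin{align*}
\Ric(\partial_s,\partial_s) &= -\tr(\mathrm{S}' + \mathrm{S}^2),\\
\Ric(\partial_s,\xi) &= (\dv \mathrm{S})(\xi) - \xi(\tr \mathrm{S}),\\
\Ric(\xi,\xi) &= \Ric_{g_s}(\xi,\xi) - g_s\big((\mathrm{S}' + (\tr \mathrm{S})\mathrm{S})\xi,\,\xi\big).
\end{align*}
The horizontal projection of a Riemannian submersion with totally geodesic fibres is divergence free. Applying this to $S(W) \to F$ and to $S(W) \to S(E)$ shows that the projections onto $\cH$, $\cS$ and $\cV$ are all divergence free. The eigenvalues of $\mathrm{S}$ are constant on each slice, so $\Ric(\partial_s,\xi) = 0$.

We bound the mixed terms using $2\epsilon|\xi_\cH||\xi_\cV| \leq |\xi_\cH|^2 + \epsilon^2|\xi_\cV|^2$, and similarly for $\cH \times \cS$. For any vector $\xi = \xi_s + \xi_\cH + \xi_\cS + \xi_\cV$ this gives
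\begin{equation}\label{eq:ricci}
\begin{split}
\Ric(\xi,\xi) \geq R_s|\xi_s|^2 &+ (R_\cH - C)|\xi_\cH|^2\\
&+ (R_\cS - C)|\xi_\cS|^2 + (R_\cV - C\epsilon^2)|\xi_\cV|^2,
\end{split}
\end{equation}
where, with $\Delta$ the Laplacian of $g_\epsilon$,
\begin{align*}
R_s &= -k\frac{h''}{h} - 2\frac{a''}{a} - \frac{b''}{b}, & R_\cH &= -\Delta \log h,\\
R_\cS &= \frac1{a^2} - \frac{b^2}{2a^4} - \Delta \log a, & R_\cV &= \frac{b^2}{2a^4} - \Delta \log b.
\end{align*}

\smallskip
\emph{Evaluation.} On functions of $r$ we have
\[
h^2\Delta f = \mathcal{D}f - (k+1)\kappa\,\frac{r}{\sigma}\,\partial_r f, \qquad \mathcal{D}f = \frac r\sigma\Big(\partial_r^2 f + \frac2r\,\partial_r f\Big).
\]
Direct calculation gives
\[
\mathcal{D}r = \frac2\sigma, \qquad \mathcal{D}\log r = \frac{1}{r\sigma} = \frac{h^2}{a^2}, \qquad \mathcal{D}\log b = \frac{\epsilon^2}{2r\sigma^3} = \frac{h^4b^2}{2a^4}.
\]
Put $q = (h^{-2}-1)\epsilon^2/(2r\sigma^3)$. As $\log a = -\kappa r + \log r - \log b + \log\epsilon$, we obtain
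\begin{align*}
h^2R_\cH &= \frac{2\kappa}{\sigma} - \frac{(k+1)\kappa^2 r}{\sigma},\\
h^2R_\cS &= \frac{2\kappa}{\sigma} - q + (k+1)\kappa\Big(\frac{r+\sigma}{2\sigma^2} - \frac{\kappa r}{\sigma}\Big),\\
h^2R_\cV &= q + \frac{(k+1)\kappa\epsilon}{2\sigma^2}.
\end{align*}
For $R_s$, let $\tau = \partial_r \log b = \epsilon/(2r\sigma)$, which satisfies $\partial_r\tau + 2\tau/r = 2\tau^2$. After multiplication by $(ds/dr)^2 = h^2\sigma/r$, the quantities $h''/h$, $a''/a$ and $b''/b$ become
\[
-\kappa\tau, \qquad -\partial_r\tau - \frac{\tau + \kappa}{r}, \qquad \partial_r\tau + 2\tau^2 + \kappa\tau
\]
respectively. Hence
\[
h^2R_s = \frac{2\kappa}{\sigma} + \frac{(k-1)\kappa\epsilon}{2\sigma^2}.
\]

Since $\kappa r \leq \frac1{10}$ and $\epsilon \leq \sigma$, we have $0 \leq q \leq e^{1/5}\kappa/\sigma \leq \frac54\kappa/\sigma$. It follows that $R_s$, $R_\cH$ and $R_\cS$ are all at least $\kappa/\sigma$, and that $R_\cV \geq \kappa\epsilon/(2\sigma^2)$. So \eqref{eq:ricci} gives
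\[
\Ric(\xi,\xi) \geq \Big(\frac{\kappa}{\sigma} - C\Big)|\xi - \xi_\cV|^2 + \epsilon\Big(\frac{\kappa}{2\sigma^2} - C\epsilon\Big)|\xi_\cV|^2.
\]
If $r_2$ is small enough and $\sigma \leq 2r_2$, both brackets are at least $1$. Thus $\Ric \geq \epsilon\, g_\epsilon$ for $0 < r \leq r_2$ and $\epsilon \leq r_2$, and by continuity this also holds along $F$.
\end{proof}

\subsection{The metric away from the fixed set}

Decrease $r_2$ so that $\bar g = h^2 g_0$ for $r \leq r_2$, and put $r_3 = r_2/4$. Away from $F$ the orbits will be short, so the curvature of the circle bundle will contribute only $O(\epsilon^2)$ to the Ricci curvature in their direction. We gain a term of order $\epsilon$ by varying their length, using the following function.

\begin{lemma}\label{lem:subharmonic}
There is a $\Gamma$-invariant smooth function $\psi$ on $B \setminus F$ such that $\Delta_{\bar g}\psi > 0$ everywhere and $\psi = 1/r$ for $r \leq r_3$.
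\end{lemma}

\begin{proof}
For $r \leq r_2$ we have $\Delta_{\bar g}(1/r) = (k+1)\kappa/(h^2r^2) > 0$. The manifold $B_1 = B \setminus \{r < r_3\}$ is compact and connected, and its boundary is non-empty because $F$ is. Let $\psi_1$ be the solution of $\Delta_{\bar g}\psi_1 = 1$ on $B_1$ with zero boundary values, which is $\Gamma$-invariant by uniqueness. For small $t>0$ the function $\psi_2 = 2/r_2 + t\psi_1$ is less than $1/r$ near $r = r_3$ and greater than $1/r$ near $r = r_2$.

Let $\psi = 1/r$ for $r \leq r_3$, let $\psi = \psi_2$ outside $\{r < r_2\}$, and in between use the smoothed maximum
\[
\psi = \tfrac12\big(r^{-1} + \psi_2 + \beta(r^{-1} - \psi_2)\big).
\]
Here $\beta$ is a smooth convex function with $\beta(x) = |x|$ outside a sufficiently small neighbourhood of $0$. As $\beta'' \geq 0$ and $|\beta'| \leq 1$, the Laplacian of $\psi$ is bounded below by a convex combination of those of $1/r$ and $\psi_2$.
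\end{proof}

Extend $\theta/2$ from $\{r \leq r_2\}$ to a $\Gamma$-invariant connection form on the circle bundle $M \setminus F \to B \setminus F$. Let $\zeta(r) \geq 0$ be a smooth function which is $1$ for $r \leq r_3$ and $0$ for $r \geq r_2$. For small $\epsilon > 0$ put
\[
\bar g_\epsilon = \bar g + \frac{\epsilon\,\zeta h^2}{r}\,(dr^2 + r^2 g_S), \qquad b = \frac{\epsilon}{\sqrt{1 + \epsilon\psi}},
\]
and give $M \setminus F$ the $\Gamma \times S^1$-invariant metric $\bar g_\epsilon + b^2\theta^2$. For $r \leq r_3$ this is \eqref{eq:model}. By Lemma~\ref{lem:core} it extends to a smooth metric on $M$, with positive Ricci curvature on $\{r \leq r_3\}$.

On the compact manifold $B_1$ we have
\[
\bar g_\epsilon = \bar g + O(\epsilon), \qquad b/\epsilon = 1 - \tfrac12\epsilon\psi + O(\epsilon^2)
\]
in the $C^2$-norm. Let $U$ be a unit vertical vector and $X$ a unit horizontal vector over $B_1$. The formulas of \cite[9.36]{Besse}, for a circle bundle, read
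\begin{align*}
\Ric(X,X) &= \Ric_{\bar g_\epsilon}(X,X) - \frac{\Hess b\,(X,X)}{b} - \frac{b^2}{2}|\iota_X d\theta|^2 = \Ric_{\bar g}(X,X) + O(\epsilon),\\
\Ric(X,U) &= \pm\frac{1}{2b^2}\dv(b^3 d\theta)(X) = O(\epsilon),\\
\Ric(U,U) &= -\frac{\Delta b}{b} + \frac{b^2}{2}|d\theta|^2 = \frac{\epsilon}{2}\Delta_{\bar g}\psi + O(\epsilon^2),
\end{align*}
where the middle expressions are computed using $\bar g_\epsilon$. By Lemmas~\ref{lem:base} and~\ref{lem:subharmonic} and compactness, there is a $c > 0$ such that for all small $\epsilon$ and all $x, u \in \bR$,
\[
\Ric(xX + uU,\, xX + uU) \geq c\,x^2 - 2C\epsilon\,|xu| + c\,\epsilon\, u^2.
\]
This quadratic form is positive definite once $\epsilon < c^2/C^2$, which finishes the proof of Theorem~\ref{thm:lift}. \qed

\end{document}
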